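\documentclass[final, reqno]{siamltex}

\usepackage{amsmath, amssymb}

\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\us}{\underline{s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Rate of Convergence of Weak Euler Approximation for Degenerate Diffusion and Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The weak order of the Euler scheme is determined for scalar stochastic differential equations with a Lipschitz drift and a $\beta$-H\"older noise coefficient that may vanish on an arbitrary closed set. The noise is a symmetric $\alpha$-stable process, $1<\alpha\le2$, and $1/\alpha<\beta<1$. The worst-case order is exactly
\[
\min\Big\{1,\ \frac{2\beta}{\alpha},\ \frac{\alpha\beta-1}{\alpha(1-\beta)}\Big\}.
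\]
The upper and lower bounds agree up to constants, except for a logarithm when $2\beta=\alpha$. For diffusions of Yamada--Watanabe type, the order is $\beta$ if $\beta\ge1/\sqrt2$ and $(2\beta-1)/(2-2\beta)$ otherwise. The setting is maximal in two respects: no positive worst-case order exists if $\beta\le1/\alpha$, or if the dimension is at least two.
\end{abstract}

\begin{keywords}
Stochastic differential equations, stable processes, weak Euler approximation, degenerate coefficients, Yamada--Watanabe condition, backward Kolmogorov equation, lower bounds
\end{keywords}

\section{Introduction}

\subsection{Degenerate and Nondegenerate Processes}

Many models have a noise coefficient that is H\"older continuous but not Lipschitz. Examples are the constant elasticity of variance (CEV) model for asset prices, power-law models for interest rates, and diffusion limits of branching and genetic models. In all of them the coefficient loses regularity exactly where it vanishes, because a price, a rate or a population stops fluctuating at zero.

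In one dimension such equations are well posed without any lower bound on the noise. For the Wiener process, Yamada and Watanabe~\cite{YaW71} proved uniqueness when the H\"older exponent is at least $1/2$. For a symmetric $\alpha$-stable process with $\alpha>1$, the corresponding exponent is $1/\alpha$~\cite{Bas03, Kom82}.

\subsection{Strong and Weak Approximation}

An expectation $\E[g(X_T)]$ is usually computed by replacing the solution $X$ with its Euler approximation $Y$ of step $\delta$. The scheme has weak order $\kappa$ if the bias $\E[g(Y_T)]-\E[g(X_T)]$ is $O(\delta^\kappa)$ for smooth $g$, and strong order $\kappa$ if $\E|Y_T-X_T|=O(\delta^\kappa)$. With smooth coefficients the weak order is one, whether or not the noise degenerates~\cite{PrT97, TaT90}.

For a degenerate $\beta$-H\"older diffusion coefficient, Gy\"ongy and R\'asonyi~\cite{GyR11} obtained the strong order $\beta-\frac12$; see also Yan~\cite{Yan02}. Mickel and Neuenkirch~\cite{MiN23} improved it under an inverse moment condition on the solution. Strong convergence with jumps is studied in~\cite{Has13, LiT19}. To the best of our knowledge, these strong estimates are the only source of weak rates for the general degenerate class.

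\subsection{Known and New Weak Rates}

The weak theory under H\"older conditions began with Mikulevi\v{c}ius and Platen~\cite{MiP91} and was extended to densities by Konakov and Menozzi~\cite{KoM17}. The starting point of this paper is the theorem of Mikulevi\v{c}ius and Zhang~\cite{MiZ10, MiZ11}, which gives the order $\frac\beta\alpha\wedge1$ for generators of order $\alpha$ and test functions in $C^{\alpha+\beta}$. All these results require uniform nondegeneracy. Mikulevi\v{c}ius~\cite{Mik12} dispensed with it for coefficients of regularity higher than the order of the noise.

For degenerate H\"older coefficients, weak rates are known in special models. They include square-root processes~\cite{Alf05} and a symmetrized scheme for power coefficients with a drift pointing away from zero~\cite{BoD15}. For $dX=|X|^\beta dW$ in the ill-posed range $\beta<\frac12$, Tanaka~\cite{Tan26} identified the solution selected by the Euler scheme. Wang and Deng~\cite{WaD26} then obtained the rate $\frac{1-2\beta}{2-2\beta}$ for suitable initial values.

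In this paper, nondegeneracy is removed for all scalar equations with Lipschitz drift and $\beta>1/\alpha$, and the exact order is found. Nothing is assumed about the zeros of the noise coefficient or the direction of the drift near them. For diffusions with $\beta\ge1/\sqrt2$, the order is twice that obtained in~\cite{MiZ10} under nondegeneracy. Section~\ref{sec:model} states the results, and Section~\ref{sec:proof} proves them.

\section{Model and Result}\label{sec:model}

\subsection{Degenerate Diffusion and Jump Process}

Fix $\alpha\in(1,2]$ and $T>0$. Let $S$ be the real L\'evy process with $\E[e^{i\xi S_t}]=e^{-t|\xi|^\alpha}$. For $\alpha=2$ it is $\sqrt2$ times a Wiener process. Consider
\begin{equation}\label{eq:sde}
X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_{s-})\,dS_s .
\end{equation}
Under assumptions A1 and A2 below, a weak solution exists because the coefficients are bounded and continuous. It is pathwise unique, by the computation recalled in Lemma~\ref{lem:global}.

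\begin{example}\label{ex:cev}
For $b=0$ and $\sigma(x)=(|x|\wedge1)^\beta$, equation \eqref{eq:sde} is a truncated CEV model with an absorbing state at zero. More generally, $\sigma(x)=(\mathrm{dist}(x,F)\wedge1)^\beta$ is allowed for every nonempty closed set $F$, together with any bounded Lipschitz drift.
\end{example}

\subsection{Weak Euler Approximation}

Let $\delta=T/n$ and $t_k=k\delta$. The Euler approximation is given by $Y_0=x_0$ and
\[
Y_t=Y_{t_k}+b(Y_{t_k})(t-t_k)+\sigma(Y_{t_k})(S_t-S_{t_k}),\qquad t\in[t_k,t_{k+1}],\ k\ge0 .
\]
For $s>0$, $C^s$ is the H\"older--Zygmund space on $\R$, with norm $|\cdot|_s$. The corresponding norm on an interval $J$ is $|\cdot|_{s;J}$. For $s<1$, $[\,\cdot\,]_s$ is the H\"older seminorm. Given $K>0$, the worst-case weak error is
\[
\mathcal E(\delta)=\sup\big|\E[g(Y_T)]-\E[g(X_T)]\big|,
\]
where the supremum is over $x_0\in\R$, over $|g|_{\alpha+\beta}\le1$, and over coefficients satisfying A1 and A2. Put $\lg(\delta)=1+|\log\delta|$ if $2\beta=\alpha$, and $\lg(\delta)=1$ otherwise.

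\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$, $\beta\in(1/\alpha,1)$, and
\[
\kappa=\kappa(\alpha,\beta)=\min\Big\{1,\ \frac{2\beta}{\alpha},\ \frac{\alpha\beta-1}{\alpha(1-\beta)}\Big\}.
\]
There are constants $c,C>0$ and $n_0$, depending only on $\alpha,\beta,K,T$, such that
\[
c\,\delta^{\kappa}\le\mathcal E(\delta)\le C\,\delta^{\kappa}\lg(\delta),\qquad n\ge n_0 .
\]
\end{theorem}

\begin{enumerate}
\item[\textbf{A1}] $|b(x)|\le K$ and $|b(x)-b(y)|\le K|x-y|$ for all $x,y\in\R$.
\item[\textbf{A2}] $|\sigma(x)|\le K$ and $|\sigma(x)-\sigma(y)|\le K|x-y|^\beta$ for all $x,y\in\R$.
\end{enumerate}

\begin{remark}
For diffusions there is no logarithm, and
\[
\kappa(2,\beta)=\left\{\begin{array}{cl}
\frac{2\beta-1}{2-2\beta}, & \frac12<\beta\le\frac1{\sqrt2},\\[3pt]
\beta, & \frac1{\sqrt2}\le\beta<1 .
\end{array}\right.
\]
For $\alpha<2$, the error is $O(\delta)$ once $\beta>\max\{\frac\alpha2,\frac{\alpha+1}{2\alpha}\}$. This includes all bounded Lipschitz coefficients.
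\end{remark}

\begin{remark}
The second term in $\kappa$ is caused by oscillations of $\sigma$ on the scale of one step. The third is caused by the scheme escaping from a point that absorbs the solution. The examples attaining these two terms with smooth $g$ depend on $\delta$. The third is also attained with fixed data: if it is at most one, then in the CEV model of Example~\ref{ex:cev}, for every sufficiently small $x_0>0$,
\[
\E|Y_T|^{\alpha-1}-\E|X_T|^{\alpha-1}\asymp\delta^{(\alpha\beta-1)/(\alpha(1-\beta))} .
\]
This is proved in \eqref{eq:leak}.
\end{remark}

For diffusions, the boundedness of the coefficients can be dropped at an arbitrarily small cost in the exponent. Set $\kappa(2,1)=1$.

\begin{corollary}\label{cor:unbounded}
Let $\alpha=2$ and $\beta\in(\frac12,1]$. Suppose that $b$ is globally Lipschitz, that $|\sigma(x)-\sigma(y)|\le K(|x-y|^\beta+|x-y|)$, and that $g\in C_b^3(\R)$. Then the weak error is $O(\delta^{\kappa(2,\beta)-\eps})$ for every $\eps>0$.
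\end{corollary}

\begin{proof}
It suffices to treat $\beta<1$. For $M\ge1$, make both coefficients constant on each side of $[-M,M]$, and divide the state variable by $M$. The resulting coefficients satisfy A1 and A2 with a constant independent of $M$, and $|g(M\cdot)|_{2+\beta}\le CM^3$. By linear growth, $\sup_{t\le T}(|X_t|+|Y_t|)$ has moments of all orders, uniformly in $\delta$. Hence the error is at most $CM^3\delta^\kappa+C_pM^{-p}$ for every $p$. Take $M=\delta^{-\eps/3}$.
\end{proof}

Since $\kappa\to0$ as $\beta\downarrow1/\alpha$, Theorem~\ref{thm:main} excludes any positive worst-case order for $\beta\le1/\alpha$. The restriction to one dimension is necessary as well.

\begin{proposition}\label{prop:dim}
Let $d\ge2$, $\beta\in(0,1)$, and let $S$ be an isotropic $\alpha$-stable process in $\R^d$. Consider the well-posed equations
\[
dX^\eps_t=\sigma_\eps(X^\eps_{t-})\,dS_t,\qquad X_0^\eps=0,\qquad \sigma_\eps(x)=((|x|\vee\eps)\wedge1)^\beta,\quad 0<\eps<1,
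\]
and their Euler approximations $Y^\eps$. There are $g\in C_b^\infty(\R^d)$ and $c>0$ such that $\sup_\eps|\E[g(Y^\eps_T)]-\E[g(X^\eps_T)]|\ge c$ for every $n$.
\end{proposition}

\begin{proof}
Take $g(x)=1-e^{-|x|^2}$. For fixed $n$, $Y_T^\eps\to0$ almost surely as $\eps\to0$. The variable $X_T^\eps$ has the law of $S_{A_\eps^{-1}(T)}$, where $A_\eps(t)=\int_0^t\sigma_\eps(S_s)^{-\alpha}ds$. Since $\alpha\beta<d$, one has $\E|S_s|^{-\alpha\beta}=Cs^{-\beta}$. Thus $A_\eps$ increases to a finite, continuous, strictly increasing function $A_0$, and $A_\eps^{-1}(T)\downarrow A_0^{-1}(T)>0$. The process $S$ is right continuous and does not return to the origin. Therefore $\E[g(X^\eps_T)]$ has a positive limit.
\end{proof}

\section{Proof}\label{sec:proof}

Replacing $(b,\sigma,T)$ by $(b/L,\sigma/L^{1/\alpha},LT)$, with $n$ fixed, does not change the terminal laws. The value of $K$ is therefore immaterial, provided all $T$ are treated. By symmetry of $S$, only $|\sigma|$ matters. For the upper bound, assume
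\[
K=1,\qquad \sigma\ge0,\qquad |g|_{\alpha+\beta}\le1,\qquad \delta\le1/64 .
\]
Constants, including those in $\lesssim$ and $\asymp$, depend only on $\alpha,\beta,T$ unless stated otherwise. A prime on a function denotes its space derivative.

Let $\A=-(-\Delta)^{\alpha/2}$ and $a=\sigma^\alpha$, so that $X$ has the generator $a\A+b\,\partial_x$. Let $P_t$ be the semigroup of $S$ and $q_t$ its density. Three standard facts are used. First, $|q_t^{(j)}(y)|\lesssim t|y|^{-1-\alpha-j}$ for $j\le2$. Second, $\A|x|^{\alpha-1}$ is a positive multiple $c_\alpha$ of the Dirac mass at zero. Third, for predictable $H$,
\begin{equation}\label{eq:GM}
\Prob\Big(\sup_{s\le t}\Big|\int_0^sH\,dS\Big|>u\Big)\lesssim u^{-\alpha}\,\E\int_0^t|H_s|^\alpha ds
\end{equation}
by~\cite{GiM83}, or by Doob's inequality if $\alpha=2$. Consequently, for $p<\alpha$, the $L^p$ norm of the stochastic integral is at most $C_p(\E\int_0^t|H_s|^\alpha ds)^{1/\alpha}$.

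Put
\[
\gamma=\alpha(1-\beta),\qquad \chi=\alpha\beta-1,\qquad \omega=\beta+\tfrac1\alpha,\qquad \theta_0=\beta\wedge(\alpha-1).
\]
Then $\gamma,\chi>0$, $\gamma+\chi=\alpha-1$, $1<\omega<2$, $\chi\le\theta_0$ and $\kappa\gamma\le\chi$. Fix $\theta\in(0,\theta_0\wedge\omega^{-1})$ such that
\begin{equation}\label{eq:theta}
\beta+\theta>\alpha-1,\qquad \nu:=(1+\theta)\omega-1\ge\kappa+(\omega-1)(\kappa-\beta)^+ .
\end{equation}
This is possible because both inequalities are strict at $\theta=\theta_0\wedge\omega^{-1}$. For the first, use $\beta,\omega^{-1}>\frac12$. For the second, there are three cases.
\begin{itemize}
\item If $\theta=\alpha-1$, then $\nu=1+\chi\ge1+\kappa\gamma$, while $(\omega-1)(\kappa-\beta)^+\le\kappa(1-\beta)<\kappa\gamma$.
\item If $\theta=\omega^{-1}$, then $\nu=\omega>1+(\omega-1)(1-\beta)$.
\item If $\theta=\beta$, then $\nu=\beta+(1+\beta)(\omega-1)>\beta+\omega(\omega-1)$. This suffices, since $\kappa-\beta\le\frac{2\beta}\alpha-\beta\le\omega-1$.
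\end{itemize}

Both $X$ and $Y$ are compared with the equation whose noise coefficient is
\[
\tilde\sigma=\max\big\{\sigma,\ (64\delta|b|)^\beta,\ (64\delta)^{\beta/\gamma}\big\},\qquad \tilde a=\tilde\sigma^\alpha .
\]
Note that $0<\tilde\sigma\le1$ and $[\tilde\sigma]_\beta\le1$. The following functions of the space variable take values in $(0,1]$:
\begin{equation}\label{eq:scales}
\begin{gathered}
R=\tilde\sigma^{1/\beta},\qquad \rho=R\vee|b|^{1/(1-\gamma)},\qquad r=R/\rho,\\
\tau=\rho^\gamma r=\min\{R^\gamma,R/|b|\},\qquad \lambda=\rho r^\omega=\tilde\sigma\tau^{1/\alpha},\qquad \Lambda=\rho^\chi r^\nu .
\end{gathered}
\end{equation}
Roughly, $R$ is the distance over which $\tilde\sigma$ keeps its size, $\tau$ is the time needed to cover that distance, and $\lambda$ is the displacement due to noise in that time. One has $\lambda\le R$ and $|b|\tau\le R$. By construction,
\begin{equation}\label{eq:floor}
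\tau\ge64\delta,\ \text{ with equality wherever }\tilde\sigma\ne\sigma .
\end{equation}
Assumptions A1 and A2 give $R(x)\lesssim R(z)+|x-z|$ and $\rho(x)\lesssim\rho(z)+|x-z|$, and
\begin{equation}\label{eq:slow}
\begin{array}{ll}
\rho(x)\asymp\rho(z) & \text{if } |x-z|\le\rho(z)/4,\\[2pt]
\frac12\le\tilde\sigma(x)/\tilde\sigma(z)\le\frac32,\quad \tau(x)\asymp\tau(z) & \text{if } |x-z|\le R(z)/4 .
\end{array}
\end{equation}
The third term of $\kappa$ is what makes all local errors comparable. With $\Theta=\rho^\chi r^\kappa$,
\begin{equation}\label{eq:key}
\Lambda\le\Theta,\qquad \rho^{\alpha-1}r\le\Theta,\qquad \Theta\,(\delta/\tau)^\kappa=\rho^{\chi-\kappa\gamma}\delta^\kappa\le\delta^\kappa .
\end{equation}

\subsection{Backward Kolmogorov Equation}

The following Schauder theorem is taken from~\cite{MiP14} for $\alpha<2$ and from~\cite{KrP10} for $\alpha=2$. Nonzero terminal data are handled by subtraction.

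\begin{lemma}\label{lem:schauder}
Let $s\in(0,1)$ and $T_1\le L$. Let $a_1,b_1,f$ be measurable on $[0,T_1]\times\R$, with $a_1\ge1/L$, $|a_1(t)|_s+|b_1(t)|_s\le L$ and $\sup_t|f(t)|_s<\infty$. For $u(T_1)\in C^{\alpha+s}$, the equation $\partial_tu+a_1\A u+b_1u'=f$ has a unique solution bounded in $C^{\alpha+s}$, and
\[
\sup_t|u(t)|_{\alpha+s}\le C(\alpha,s,L)\big(|u(T_1)|_{\alpha+s}+\sup_t|f(t)|_s\big).
\]
\end{lemma}

In particular, there is a solution $v$, bounded in $C^{\alpha+\beta}$, of
\begin{equation}\label{eq:pde}
\partial_tv+\tilde a\A v+bv'=0,\qquad v(T)=g .
\end{equation}
By interpolation, $v'$, $\A v$ and $\partial_tv$ are continuous, and It\^o's formula applies to $v$. The bound supplied by Lemma~\ref{lem:schauder} blows up as $\delta\to0$, so it is used only qualitatively. Uniform bounds hold in a frame moving with the drift. For $t_*\in[0,T)$ and $z\in\R$, define
\begin{equation}\label{eq:frame}
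x(t,y)=z+b(z)\tau t+\lambda y,\qquad V(t,y)=\frac{v(t_*+\tau t,x(t,y))}{\Lambda\tau}.
\end{equation}
Whenever a base point $z$ is fixed, scales written without an argument are evaluated at $z$. Note that $\Lambda\tau=\rho^{\alpha-1}(\lambda/\rho)^{1+\theta}$. Let $I=[-\frac1{16},\frac1{16}]$.

\begin{theorem}\label{thm:pde}
For $t<T$ and $x,z\in\R$,
\begin{equation}\label{eq:pointwise}
|v(t,x)-v(t,z)|\lesssim|x-z|^{\alpha-1},\quad |v'(t,z)|\lesssim\rho(z)^{\alpha-2},\quad |\tilde a\A v(t,z)|\lesssim\Lambda(z).
\end{equation}
For every $(t_*,z)$ and every $t\in[0,\frac1{16}]$ with $t_*+\tau t\le T$,
\begin{gather}
|V(t,y)-V(t,0)-yV'(t,0)|\lesssim|y|^{1+\theta},\qquad y\in\R,\label{eq:growth}\\
|\A V(t)|_{\beta;I}\lesssim1,\qquad |v'(t_*+\tau t,x(t,\cdot))|_{\beta;I}\lesssim\rho^{\alpha-2}.\label{eq:local}
\end{gather}
\end{theorem}

The proof starts from a global estimate of low order, upgrades it to a gradient estimate, and ends with a local application of Lemma~\ref{lem:schauder}.

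\subsubsection{Global Estimate}

The first lemma uses the method of Yamada--Watanabe and Komatsu~\cite{Kom82, YaW71}. Since the coefficients do not depend on time, it controls $\partial_tv$ as well as $v$.

\begin{lemma}\label{lem:global}
One has $|v(t,x)-v(t,z)|\lesssim|x-z|^{\alpha-1}$ and $[\partial_tv(t)]_{\theta_0}\lesssim1$.
\end{lemma}

\begin{proof}
Let $(Z^x,Z^z)$ be a weak solution of two copies of \eqref{eq:sde} with coefficient $\tilde\sigma$, driven by the same noise and started at $x$ and $z$. Put $D=Z^x-Z^z$. Let $\phi_\eps$ be a standard mollification of $|y|^{\alpha-1}$ at scale $\eps$. Then
\[
0\le\A\phi_\eps(y)\lesssim\eps^{-1}\mathbf 1_{\{|y|\le\eps\}},\qquad |y\phi_\eps'(y)|\lesssim|y|^{\alpha-1}.
\]
In It\^o's formula for $\phi_\eps(D)$, the factor multiplying $\A\phi_\eps(D)$ is at most $|D|^{\alpha\beta}$. Hence
\[
\E[\phi_\eps(D_t)]\le\phi_\eps(x-z)+C\int_0^t\E|D_s|^{\alpha-1}ds+C\eps^{\chi}.
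\]
Letting $\eps\to0$ and applying Gronwall's lemma gives $\E|D_t|^{\alpha-1}\lesssim|x-z|^{\alpha-1}$. Now
\[
v(t,x)=\E[g(Z^x_{T-t})],\qquad \partial_tv(t,x)=-\E[(\tilde a\A g+bg')(Z^x_{T-t})],
\]
and $|\tilde a\A g+bg'|_\beta\lesssim1$. Both claims follow, the second by Jensen's inequality.
\end{proof}

\subsubsection{Product and Commutator Estimates}

For a bounded interval $J$, write
\[
\|u\|_{s;J}=|u|_{s;J}+\sup_{y\in\R}\frac{|u(y)|}{(1+|y|)^{1+\theta}} .
\]
This growth is integrable against the tail of the kernel of $\A$, since $1+\theta<\alpha$.

\begin{lemma}\label{lem:product}
Let $u$ be locally in $C^{\alpha+\beta}$. Let $f\in C^\beta$ and $\zeta\in C^\infty$ be supported in a fixed compact subset of the interior of $J$. Then, for $0<s<\alpha-1$,
\[
\Big|\int f\,\A u\,dy\Big|\le C|f|_\beta\|u\|_{1+\theta;J},\qquad |\A(\zeta u)-\zeta\A u|_{2+s-\alpha}\le C\|u\|_{1+s;J},
\]
with constants independent of $f$ and $u$.
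\end{lemma}

\begin{proof}
Split $u=u_1+u_2$ with a smooth cutoff, so that $u_1$ is supported in $J$ and $u_2$ vanishes near the compact set. There $\A u_2$ is smooth, with derivatives controlled by the growth bound. It remains to treat $u_1$.

The function $\A u_1$ is bounded in the Besov space $B^{1+\theta-\alpha}_{\infty,\infty}$. The function $f$ is bounded in $B^{\alpha-1-\theta}_{1,1}$, because its support is compact and $\beta>\alpha-1-\theta$. Duality gives the first estimate.

For $\alpha=2$ the commutator is $2\zeta'u_1'+\zeta''u_1$. For $\alpha<2$ it is
\[
u_1\A\zeta+c\int\Delta_w\zeta\,\Delta_wu_1\,\frac{dw}{|w|^{1+\alpha}},\qquad \Delta_wu=u(\cdot+w)-u .
\]
For $0<\eps\le1$, use $|\Delta_\eps\Delta_wu_1|\le C|u_1|_{1+s}\min\{|w|\eps^s,\eps|w|^s,\eps\}$ and $|\Delta_\eps\Delta_w\zeta|\le C\eps(|w|\wedge1)$. Splitting the integral at $|w|=\eps$ and $|w|=1$ bounds its increment by $C|u_1|_{1+s}\eps^{2+s-\alpha}$. The supremum bound is immediate.
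\end{proof}

\subsubsection{Gradient Estimate}

By Lemma~\ref{lem:global}, equation \eqref{eq:pde} at a fixed time is a stationary equation with a H\"older right-hand side. On the scale $\rho$, either the noise or the drift is nondegenerate. In one dimension each of them controls $v'$. The proof is a blow-up argument in the manner of Simon~\cite{Sim97}.

\begin{lemma}\label{lem:gradient}
For every $t$ and $z$, one has $|v'(t,z)|\lesssim\rho^{\alpha-2}$, and the $\theta$-H\"older seminorm of $v'(t)$ on $[z-\rho/4,z+\rho/4]$ is $\lesssim\rho^{\alpha-2-\theta}$. Moreover,
\begin{equation}\label{eq:taylor}
|v(t,z+w)-v(t,z)-wv'(t,z)|\lesssim\rho^{\alpha-1}(|w|/\rho)^{1+\theta},\qquad w\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Suppress $t$ and consider the finite number
\[
M=\sup_{0<|x-z|\le\rho(z)/4}\frac{|v'(x)-v'(z)|}{\rho(z)^{\alpha-2-\theta}|x-z|^\theta}.
\]
Comparing $v'(z)$ with a difference quotient and using Lemma~\ref{lem:global} gives
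\begin{equation}\label{eq:interp}
\rho(z)^{2-\alpha}|v'(z)|\le C\eps^{\alpha-2}+M\eps^\theta,\qquad 0<\eps\le\tfrac14 .
\end{equation}
By \eqref{eq:interp}, \eqref{eq:slow} and Lemma~\ref{lem:global}, all the claims follow from $M\lesssim1$.

Suppose that $M\to\infty$ along a sequence of admissible data $(b,\sigma,g,\delta,t)$. By \eqref{eq:interp}, $\sup\rho^{2-\alpha}|v'|=o(M)$. Choose $x,z$ at which the quotient is at least $M/2$, and write $|x-z|=s\rho$. Then $s\to0$. Define
\[
u(y)=\frac{v(z+s\rho y)-v(z)-s\rho y\,v'(z)}{M\rho^{\alpha-1}s^{1+\theta}} .
\]
Then $u(0)=u'(0)=0$ and $|u'(1)|\vee|u'(-1)|\ge\frac12$. Also $|u(y)|\lesssim|y|^{1+\theta}$ on $\R$. For $s|y|\le\frac14$ this follows from the definition of $M$, and otherwise from Lemma~\ref{lem:global} and \eqref{eq:interp}. By \eqref{eq:slow}, the functions $u$ are eventually bounded in $C^{1+\theta}$ on each bounded interval. A subsequence converges in $C^1_{\rm loc}$ to a function $u_\infty$ with the same growth, and $u_\infty$ is not affine.

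Dividing \eqref{eq:pde} by $M\rho^\chi s^\theta$ gives, locally uniformly in $y$,
\begin{equation}\label{eq:blow}
\sigma_1^\alpha\A u+b_1u'=\text{const}+o(1),
\end{equation}
where the constant may vary along the sequence, and
\[
\sigma_1(y)=s^{1/\alpha-1}\rho^{-\beta}\tilde\sigma(z+s\rho y),\qquad b_1(y)=\rho^{\gamma-1}b(z+s\rho y).
\]
Indeed, before the division the two error terms are the increment of $\partial_tv$ and $(b(z+s\rho y)-b(z))v'(z)$. They are $O((s\rho)^{\theta_0})$ and $o(Ms\rho^{\alpha-1})$, respectively, and $\theta_0\ge\theta\vee\chi$.

By the definition of $\rho$, the number $D=\sigma_1(0)^\alpha+|b_1(0)|$ is at least one. Furthermore $[\sigma_1]_\beta\le s^{\omega-1}\to0$, and the Lipschitz constant of $b_1$ is at most $s$. Along a subsequence, $\sigma_1^\alpha/D$ and $b_1/D$ therefore converge in $C^\beta_{\rm loc}$ to constants $a_\infty\ge0$ and $b_\infty$ with $a_\infty+|b_\infty|=1$.

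Divide \eqref{eq:blow} by $D$ and integrate against $f\in C_0^\infty(\R)$ with $\int f=0$. The first estimate of Lemma~\ref{lem:product} allows $\sigma_1^\alpha/D$ to be replaced by its limit. Thus
\[
\int u_\infty\,(a_\infty\A f-b_\infty f')\,dy=0 .
\]
By density, this holds for all Schwartz functions of mean zero. The symbol $-a_\infty|\xi|^\alpha-ib_\infty\xi$ is smooth and nonzero for $\xi\ne0$. Hence the Fourier transform of $u_\infty$ is supported at the origin, and $u_\infty$ is a polynomial. Its growth forces it to be affine, a contradiction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:pde}}

The first two bounds in \eqref{eq:pointwise} have been proved. For $0\le t\le\frac18$ and $y\in J=[-\frac18,\frac18]$, the point $x(t,y)$ lies within $R/4$ of $z$. Lemma~\ref{lem:gradient} and \eqref{eq:slow} therefore give \eqref{eq:growth} for these $t$, and a uniform bound for the $\theta$-H\"older seminorm of $V'(t)$ on $J$.

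Let $\pi$ be the projection of $\R$ onto $[z-R/4,z+R/4]$, and set
\begin{equation}\label{eq:coef}
\Sigma(t,y)=\frac{\tilde\sigma(\pi x(t,y))}{\tilde\sigma(z)},\qquad B(t,y)=\frac\tau\lambda\big(b(\pi x(t,y))-b(z)\big).
\end{equation}
Then $\frac12\le\Sigma\le\frac32$, $[\Sigma(t)]_\beta\le(\lambda/R)^\beta\le1$, and $|B|\le\rho^\gamma r^{2-\omega}\le1$. The Lipschitz constant of $B(t)$ is at most $\tau$. For $y\in J$ and $0\le t\le T_1=\frac18\wedge\frac{T-t_*}{\tau}$,
\[
\partial_tV+\Sigma^\alpha\A V+BV'=0 .
\]

Fix an even $\varphi\in C_0^\infty$, supported in $I$, with $\int\varphi=1$. Put
\[
p_0(t)=\int V\varphi\,dy,\qquad p_1(t)=\int V'\varphi\,dy,\qquad \psi=V-p_0-p_1y .
\]
Then $\|\psi(t)\|_{1+\theta;J}\lesssim1$ and $\int\psi\varphi=\int\psi\varphi'=0$. Since $\theta\omega<1$,
\[
|p_1|\lesssim\lambda\rho^{\alpha-2}/(\Lambda\tau)=r^{-\theta\omega}\le1/\tau .
\]
On $[0,T_1]\times J$, with functions $c_0,c_1$ of time alone,
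\begin{equation}\label{eq:psi}
\partial_t\psi+\Sigma^\alpha\A\psi+B\psi'=c_0(t)+c_1(t)y-\big(B(t,y)-B(t,0)\big)p_1(t).
\end{equation}
The last term is uniformly bounded and Lipschitz on $J$. Integrate \eqref{eq:psi} against $\varphi$ and against $\varphi'$. The time derivative disappears, and Lemma~\ref{lem:product} gives $|c_0|+|c_1|\lesssim1$. So the whole right-hand side, denoted by $f$, is uniformly bounded and Lipschitz in $y\in J$.

Let $\zeta(t,y)$ be smooth and supported in $\{|t|<\frac18,\ |y|<\frac18\}$. On $[0,T_1]\times\R$,
\begin{equation}\label{eq:cut}
(\partial_t+\Sigma^\alpha\A+B\partial_y)(\zeta\psi)=\zeta f+(\partial_t\zeta+B\zeta')\psi+\Sigma^\alpha\big(\A(\zeta\psi)-\zeta\A\psi\big).
\end{equation}
The terminal value satisfies $|\zeta\psi(T_1)|_{\alpha+\beta}\lesssim1$. It vanishes if $T_1=\frac18$. Otherwise $\psi(T_1)$ is bounded on $J$ and has the same third differences as $g(x(T_1,\cdot))/(\Lambda\tau)$, and $\lambda^{\alpha+\beta}\le\Lambda\tau$.

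By Lemma~\ref{lem:product} with $s=\theta$, the right-hand side of \eqref{eq:cut} is bounded in $C^\theta$. Lemma~\ref{lem:schauder} then bounds $\psi$ in $C^{\alpha+\theta}$ for $t,|y|\le\frac3{32}$. Repeat the argument with a cutoff supported in this smaller region and with $s=\theta\vee(\alpha+\beta-2)$. This choice satisfies $s<\alpha-1$ and $2+s-\alpha\ge\beta$. It follows that $\psi$ is bounded in $C^{\alpha+\beta}$ for $t,|y|\le\frac5{64}$.

Together with the growth of $\psi$, this bounds $\A V=\A\psi$ in $C^\beta(I)$. The second estimate in \eqref{eq:local} follows from $v'=\rho^{\alpha-2}r^{\theta\omega}(\psi'+p_1)$. Finally,
\begin{equation}\label{eq:AV}
\tilde a(z)\,\A v(t_*+\tau t,x(t,y))=\Lambda\,\A V(t,y),
\end{equation}
and $t=y=0$ gives the last bound in \eqref{eq:pointwise}. \hfill$\square$

\subsection{Multi-Step Estimate}

Estimating each step separately, as in~\cite{MiZ10}, yields the exponent $\beta/\alpha$. To reach $2\beta/\alpha$, the error is estimated over blocks of steps whose length depends on the current position.

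Let $t_*<T$ be a grid time, and condition on $Y_{t_*}=z$. Put $h=\delta/\tau\le\frac1{64}$, and define $U$ by
\[
Y_{t_*+\tau t}=x(t,U_t).
\]
In this subsection, $\us=h\lfloor s/h\rfloor$. By \eqref{eq:floor} and \eqref{eq:slow}, there is a constant $h_0>0$ such that $h<h_0$ implies $\sigma=\tilde\sigma$ on $[z-R/4,z+R/4]$. Define
\[
\vartheta_0=\left\{\begin{array}{ll}
h, & h\ge h_0,\\
\min\{t\in h\mathbb N:\ t\ge\frac1{32}\text{ or }|U_t|>\frac1{64}\}, & h<h_0,
\end{array}\right.
\qquad \vartheta=\vartheta_0\wedge\frac{T-t_*}{\tau}.
\]
Thus $h\le\vartheta\le\vartheta_0<\frac1{16}$.

\begin{lemma}\label{lem:block}
One has $\E[\vartheta_0]\gtrsim1$ and
\[
\big|\E[v(t_*+\tau\vartheta,Y_{t_*+\tau\vartheta})]-v(t_*,z)\big|\lesssim\tau\,\delta^\kappa\lg(\delta).
\]
\end{lemma}

\subsubsection{Averaging of the Local Error}

The gain comes from the regularity of the law of the scheme. It is extracted by freezing the coefficients shortly before the time of observation, an idea of Fournier and Printems~\cite{FoP10} developed in~\cite{DeF13}. Here the freezing is performed at all dyadic times, which avoids a loss in the exponent. For additive noise, a related doubling of the H\"older exponent of the drift was obtained by Jourdain and Menozzi~\cite{JoM26}. Put
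\[
m(h)=h^{(2\beta/\alpha)\wedge1}\lg(h).
\]

\begin{lemma}\label{lem:average}
Let $h\le1$ and $dU_s=B(\us,U_{\us})\,ds+\Sigma(\us,U_{\us})\,dS_s$. Assume that $|B|\le1$, that $B(t)$ is $1$-Lipschitz, that $\frac12\le\Sigma\le\frac32$, and that $[\Sigma(t)]_\beta\le1$. Let $\vartheta\le1$ be a stopping time with values in $h\mathbb N$. Let $c_s$, $f_s$ and $\ell_s$ be deterministic and measurable, with
\[
|c_s(y)-c_s(w)|\le|y-w|^\beta\vee|y-w|,\qquad |f_s|_\beta\le1,\qquad |\ell_s|\le\ell .
\]
Then
\[
\Big|\E\int_0^\vartheta\big[c_s(U_{\us})-c_s(U_s+\ell_s)\big]f_s(U_s)\,ds\Big|\lesssim m(h)+\ell .
\]
\end{lemma}

\begin{proof}
For $\ell>1$ it suffices to take absolute values, so let $\ell\le1$. Since $2\beta>1$, one has $\ell^\beta h^{\beta/\alpha}\le\ell+m(h)$. The increment $\Delta=|U_s-U_{\us}|$ satisfies $\Prob(\Delta>u)\lesssim hu^{-\alpha}$. Hence replacing $f_s(U_s)$ by $f_s(U_{\us})$ costs at most a constant times
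\[
\E\big[(\Delta^\beta+\Delta+\ell^\beta)(\Delta^\beta\wedge1)\big]\lesssim m(h)+\ell .
\]

Take a Littlewood--Paley decomposition $c_s=\sum_Nc^N$ over $N=1,2,4,\dots$. The part $c^1$ has bounded first and second derivatives. For $N\ge2$, the part $c^N$ has spectrum in $\{N/2\le|\xi|\le2N\}$, and $|c^N|\lesssim N^{-\beta}$. With $t=\us$ and $u=s-t$, define
\[
G_N(w;y)=f_s(w)\,\E\big[c^N(y)-c^N\big(y+\ell_s+uB(t,w)+\Sigma(t,w)S_u\big)\big].
\]
After conditioning at time $t$, the quantity to be estimated is
\[
\sum_N\int_0^1\E\big[\mathbf 1_{\{\vartheta>t\}}G_N(U_t;U_t)\big]\,ds .
\]
The term $N=1$ is $O(h+\ell)$.

Let $N\ge2$. On bounded functions with spectrum in the above annulus, the operators $\partial_y$, $\A$ and $P_u$ have norms $O(N)$, $O(N^\alpha)$ and $O(e^{-cuN^\alpha})$. The function $G_N(w;\cdot)$ has such a spectrum. Differentiation with respect to the parameters $B$ and $\Sigma^\alpha$ then gives
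\[
\sup_y|G_N(\cdot\,;y)|_\beta\lesssim e_N:=N^{-\beta}\min\{1,\,hN^\alpha+\ell N\}.
\]

For $\eps\in h\mathbb N\cap[0,t]$ and $t'\ge t-\eps$, let
\[
U^\eps_{t'}=U_{t-\eps}+\int_{t-\eps}^{t'}B(\underline{u},U_{t-\eps})\,du+\int_{t-\eps}^{t'}\Sigma(\underline{u},U_{t-\eps})\,dS_u,
\]
and put $\Phi(\eps)=\E[\mathbf 1_{\{\vartheta>t-\eps\}}G_N(U_{t-\eps};U^\eps_t)]$. The required expectation is $\Phi(0)$. If $t\ge h$, then $U^h_t=U_t$, so
\begin{equation}\label{eq:first}
|\Phi(0)-\Phi(h)|\lesssim e_N\big(h^{\beta/\alpha}+\Prob(\vartheta=t)\big).
\end{equation}

Let $\eps=2^jh<t$ and $\eps'=(2\eps)\wedge t$. Let $\bar a(w)$ and $\bar b(w)$ be the averages of $\Sigma(\underline u,w)^\alpha$ and $B(\underline u,w)$ over $u\in[t-\eps,t]$. Put
\[
H(w;y)=\big(P_{\eps\bar a(w)}G_N(w;\cdot)\big)(y+\eps\bar b(w)).
\]
Conditioning at time $t-\eps$ gives
\[
\Phi(\eps)=\E\big[\mathbf 1_{\{\vartheta>t-\eps\}}H(U_{t-\eps};U_{t-\eps})\big],\qquad
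\Phi(\eps')=\E\big[\mathbf 1_{\{\vartheta>t-\eps'\}}H(U_{t-\eps'};U^{\eps'}_{t-\eps})\big].
\]
The operator bounds above imply
\[
\sup_y|H(\cdot\,;y)|_\beta+\eps^{1/\alpha}\sup|\partial_yH|\lesssim e_Ne^{-c\eps N^\alpha}.
\]
By \eqref{eq:GM}, the increments of $U$ within $[t-\eps',t]$ have $L^{\alpha\beta}$ norm $O(\eps^{1/\alpha})$; here $1<\alpha\beta<\alpha$. A second application of \eqref{eq:GM} gives $\E|U_{t-\eps}-U^{\eps'}_{t-\eps}|\lesssim\eps^{(1+\beta)/\alpha}$. Therefore
\begin{equation}\label{eq:dyadic}
|\Phi(\eps)-\Phi(\eps')|\lesssim e_Ne^{-c\eps N^\alpha}\big(\eps^{\beta/\alpha}+\Prob(t-2\eps<\vartheta\le t-\eps)\big).
\end{equation}
In the same way, $|\Phi(t)|\lesssim e_Ne^{-ctN^\alpha}$, including when $t=0$.

The integrals over $s\in[0,1]$ of the probabilities in \eqref{eq:first} and \eqref{eq:dyadic} are at most $h$ and $\eps$. Also $\sum_j(2^jh)^{\beta/\alpha}e^{-c2^jhN^\alpha}\lesssim N^{-\beta}$ and $\int_0^1e^{-c\us N^\alpha}ds\lesssim h+N^{-\alpha}$. Telescoping gives
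\[
\int_0^1|\Phi(0)|\,ds\lesssim e_N\big(h^{\beta/\alpha}+N^{-\beta}\big).
\]
Finally, $\sum_Ne_N\lesssim h^{\beta/\alpha}+\ell^\beta$ and, because $2\beta>1$, $\sum_Ne_NN^{-\beta}\lesssim m(h)+\ell$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:block}}

If $h<h_0$, then up to time $\vartheta_0$ the process $U$ coincides with the process of Lemma~\ref{lem:average}, with the coefficients \eqref{eq:coef} and a rescaled copy of $S$. By \eqref{eq:GM}, that process stays in $[-\frac1{64},\frac1{64}]$ for a fixed positive time with probability at least $\frac12$. Hence $\E[\vartheta_0]\gtrsim1$. For $h\ge h_0$ this bound is trivial.

By It\^o's formula, the difference in the lemma equals $\tau\,\E\int_0^\vartheta D_s(x(s,U_s))\,ds$, where
\[
D_s=a(\bar x)\A v+W_s,\qquad W_s=\partial_tv+b(\bar x)v'=-\tilde a\A v+(b(\bar x)-b)v' .
\]
Here $\bar x=x(\us,U_{\us})$ is the last grid value of the scheme, and $v$ is evaluated at time $t_*+\tau s$. For $s<\vartheta$, one has $|U_{\us}|\le\frac1{64}$, $|\bar x-z|\le R/4$ and $a(\bar x)\lesssim\tilde a(z)$. By \eqref{eq:key} and $h\ge\delta$, it suffices to prove
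\begin{equation}\label{eq:goal}
\Big|\E\int_0^\vartheta D_s(x(s,U_s))\,ds\Big|\lesssim\Theta\,h^\kappa\lg(h).
\end{equation}
Choose a smooth $\zeta$, supported in $I$, with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac3{64},\frac3{64}]$. The integrand is split by means of $\zeta(U_s)$.

\emph{Step 1: bounds on $W_s$.} Let $x=x(s,y)$, so that $|x-z|\le R(1+|y|)$. If $|x-z|\le\rho/4$, then $\rho(x)\asymp\rho$ and $r(x)\lesssim r(1+|y|)$. By \eqref{eq:pointwise} and \eqref{eq:key},
\begin{equation}\label{eq:W}
|W_s(x)|\lesssim\Theta(x)+|\bar x-x|\rho^{\alpha-2}\lesssim\Theta\,(1+|y|).
\end{equation}
If $|x-z|>\rho/4$, consider instead the mean of $W_s$ between $x(s,0)$ and $x$. By \eqref{eq:pde} and \eqref{eq:pointwise}, $|\partial_tv(\cdot)|\lesssim\rho(\cdot)^\chi$ everywhere, so the mean of $\partial_tv$ is $O(|x-z|^\chi)$. The mean of $v'$ is a difference quotient over a distance at least $\rho/8$. It is $O(\rho^{\alpha-2})$, while $|b(\bar x)|\lesssim\rho^{1-\gamma}$. Thus the mean of $W_s$ is $O(\rho^{\chi-1}|x-z|)=O(\Theta(1+|y|))$. In both cases,
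\begin{equation}\label{eq:primitive}
\Big|\int_0^yW_s(x(s,w))\,dw\Big|\lesssim\Theta\,(1+|y|)^2 .
\end{equation}

\emph{Step 2: large displacements.} Condition at time $\us<\vartheta$. Then $U_s$ is a stable variable with time parameter $O(h)$, centered in $[-\frac1{32},\frac1{32}]$. If this parameter is zero, then $1-\zeta(U_s)=0$. Otherwise let $k$ be the product of $1-\zeta$ and the conditional density. The bounds on $q_t$ give
\[
|k^{(j)}(y)|\lesssim h(1+|y|)^{-1-\alpha-j}\quad(j\le2),\qquad\text{hence}\qquad |\A k(y)|\lesssim h(1+|y|)^{-1-\alpha}.
\]
The operator $\A$ is symmetric and annihilates affine functions. By \eqref{eq:AV} and \eqref{eq:growth}, the term $a(\bar x)\A v$ therefore contributes at most
\[
C\Lambda\int|y|^{1+\theta}|\A k(y)|\,dy\lesssim\Lambda h .
\]
By \eqref{eq:primitive} and one integration by parts, $W_s$ contributes at most
\[
C\Theta\int(1+|y|)^2|k'(y)|\,dy\lesssim\Theta h,
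\]
since $\alpha>1$. So the part of \eqref{eq:goal} with the factor $1-\zeta(U_s)$ is $O(\Theta h)$.

\emph{Step 3: small displacements.} By \eqref{eq:local}, \eqref{eq:AV} and \eqref{eq:W}, $|D_s(x(s,y))|\lesssim\Theta$ for $y\in I$. This settles the case $h\ge h_0$.

Let $h<h_0$. Then $a(\bar x)=\tilde a(\bar x)$, and
\begin{equation}\label{eq:two}
D_s=(\tilde a(\bar x)-\tilde a)\A v+(b(\bar x)-b)v' .
\end{equation}
Moreover $x(s,y)=x(\us,y+\ell_s)$, where $\ell_s=b(z)\tau(s-\us)/\lambda$ satisfies
\[
|\ell_s|\le\ell:=Rh/\lambda=r^{1-\omega}h .
\]

For the second term in \eqref{eq:two}, apply Lemma~\ref{lem:average}, after normalization, with
\[
c_s(y)=b(\pi x(\us,y)),\qquad f_s(y)=\zeta(y)\,v'(t_*+\tau s,x(s,y)).
\]
The projection has no effect when $s<\vartheta$ and $\zeta(U_s)\ne0$. At times beyond the range of \eqref{eq:local}, set $f_s=0$. The function $c_s$ is $\lambda$-Lipschitz, and $|f_s|_\beta\lesssim\rho^{\alpha-2}$. The contribution is at most a constant times
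\[
\lambda\rho^{\alpha-2}(m(h)+\ell)\le\rho^{\alpha-1}r\,(m(h)+h)\lesssim\Theta\,m(h).
\]

For the first term, take $c_s=\Sigma(\us,\cdot)^\alpha$ and $f_s=\Lambda\zeta\A V(s)$. Then $[c_s]_\beta\lesssim r^{(\omega-1)\beta}$ and $|f_s|_\beta\lesssim\Lambda$. Use Lemma~\ref{lem:average} if $\ell\le1$, and take absolute values if $\ell>1$. The contribution is at most a constant times
\[
\Lambda r^{(\omega-1)\beta}\big(m(h)+\min\{\ell,\ell^\beta\}\big).
\]
Since $\min\{\ell,\ell^\beta\}\le\ell^{\kappa\vee\beta}$, this is bounded by
\[
\Theta\,m(h)+\rho^\chi r^{\nu-(\omega-1)(\kappa-\beta)^+}h^\kappa\le\Theta\,(m(h)+h^\kappa),
\]
where \eqref{eq:theta} was used. As $m(h)\le h^\kappa\lg(h)$, estimate \eqref{eq:goal} follows. \hfill$\square$

\subsection{Rate of Convergence}

The upper bound in Theorem~\ref{thm:main} can now be proved. By It\^o's formula and \eqref{eq:pde},
\[
\E[g(X_T)]-v(0,x_0)=\E\int_0^T\big((a-\tilde a)\A v\big)(s,X_s)\,ds .
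\]
Wherever $a\ne\tilde a$, one has $0\le a<\tilde a$ and $\delta/\tau=\frac1{64}$. By \eqref{eq:pointwise} and \eqref{eq:key}, the integrand is $O(\delta^\kappa)$.

For the scheme, put $s_0=0$. As long as $s_i<T$, start a block at $(s_i,Y_{s_i})$. Denote its parameters by $\tau_i$, $\vartheta_{0,i}$, $\vartheta_i$, and put $s_{i+1}=s_i+\tau_i\vartheta_i$. The $s_i$ are stopping times on the grid, and they reach $T$ after at most $n$ blocks. Only the last block can be shortened by the terminal time, so $\sum_{s_i<T}\tau_i\vartheta_{0,i}\le T+1$. The Markov property and the two assertions of Lemma~\ref{lem:block} give
\begin{align*}
|\E[g(Y_T)]-v(0,x_0)|&\lesssim\delta^\kappa\lg(\delta)\,\E\sum_{s_i<T}\tau_i\\
&\lesssim\delta^\kappa\lg(\delta)\,\E\sum_{s_i<T}\tau_i\vartheta_{0,i}\lesssim\delta^\kappa\lg(\delta).
\end{align*}
Combining the two estimates proves the upper bound. \hfill$\square$

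\subsection{Lower Bounds}

One example is given for each term of $\kappa$, with $\delta$ small. By the initial scaling remark, any fixed $K$ may be used.

\subsubsection{Drift}

Take $\sigma=0$, $x_0=1$, and $b,g$ with $b(x)=-x$ and $g(x)=x$ on $[0,1]$. The error is $|e^{-T}-(1-\delta)^n|\gtrsim\delta$.

\subsubsection{Oscillating Coefficient}

Take $b=0$, $x_0=0$, and
\[
a(x)=1+\eps\cos(Nx),\qquad N=\delta^{-1/\alpha},\qquad \eps=N^{-\beta}.
\]
Then A2 holds with $K=4$, and $\delta=o(\eps)$. Put $\phi_k(\xi)=\E[e^{i\xi Y_{t_k}}]$ and $u=\delta|\xi|^\alpha$. Expanding $\phi_{k+1}(\xi)=\E[e^{i\xi Y_{t_k}-ua(Y_{t_k})}]$ gives, for bounded $u$,
\[
\phi_{k+1}(\xi)=e^{-u}\Big[\phi_k(\xi)-\frac{\eps u}2\big(\phi_k(\xi+N)+\phi_k(\xi-N)\big)+O(\eps^2u^2)\Big].
\]
Apply this at $\xi=1$, then at $\xi=1\pm2N$, where $u\to2^\alpha$, and then at $\xi=1\pm N$, where $u\to1$. Uniformly in $k\le n$,
\begin{gather*}
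\phi_k(1)=e^{-t_k}+O(\eps),\qquad \phi_k(1\pm2N)=O(\eps+e^{-k}),\\
\phi_k(1\pm N)=-\frac{\eps\,e^{-t_k}}{2(e-1)}+o(\eps)+O(e^{-k/2}).
\end{gather*}
Substitution into the recursion at $\xi=1$ yields
\[
\E[e^{iY_T}]=e^{-T}\Big(1+\frac{T\eps^2}{2(e-1)}\Big)+o(\eps^2).
\]

The function $\phi(t,\xi)=\E[e^{i\xi X_t}]$ solves
\[
\partial_t\phi(t,\xi)=-|\xi|^\alpha\Big[\phi(t,\xi)+\frac\eps2\big(\phi(t,\xi+N)+\phi(t,\xi-N)\big)\Big].
\]
The same three steps give $\phi(t,1\pm N)=-\frac\eps2e^{-t}+o(\eps)+O(e^{-t/(2\delta)})$, and hence
\[
\E[e^{iX_T}]=e^{-T}\Big(1+\frac{T\eps^2}{2}\Big)+o(\eps^2).
\]
The error for $g=\cos$ is therefore of exact order $\eps^2=\delta^{2\beta/\alpha}$.

\subsubsection{Vanishing Coefficient}

Only the case $\chi\le\gamma$ is needed. Take $b=0$ and $\sigma(x)=(|x|\wedge1)^\beta$. Put
\[
\eta=\delta^{1/\gamma},\qquad \eps=\eta^\chi=\delta^{\chi/\gamma},\qquad\text{so that}\qquad \eta^{\alpha-1}=\delta\eps .
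\]
The mollification used in Lemma~\ref{lem:global} shows that $\E|X_T|^{\alpha-1}=|x_0|^{\alpha-1}$.

For $0<p<\alpha$ and $x\ne0$, the expected change of $|x|^p$ in one step is
\[
\Delta_p(x)=|x|^p\,\Gamma_p(u),\qquad \Gamma_p(u)=\E|1+S_u|^p-1,\qquad u=\delta a(x)|x|^{-\alpha}.
\]
Here $u=(\eta/|x|)^\gamma$ for $|x|\le1$, and $u\le\delta$ for $|x|>1$. As $u\to0$, $\Gamma_p(u)=(C_p+o(1))u$, where $\A|x|^p=C_p|x|^{p-\alpha}$ off the origin. The classical formula
\[
C_p=-\frac{2^\alpha\,\Gamma(\frac{1+p}2)\,\Gamma(\frac{\alpha-p}2)}{\Gamma(-\frac p2)\,\Gamma(\frac{1+p-\alpha}2)},
\]
with $\Gamma$ the Gamma function, shows that $C_p$ has the sign of $p-(\alpha-1)$. For $p\ge\alpha-1$, the distribution $\A|x|^p$ is a nonzero positive measure, so $\Gamma_p>0$ on $(0,\infty)$. In particular, $\Gamma_{\alpha-1}(u)=c_\alpha\int_0^uq_t(1)\,dt\lesssim u^2$. Also $|\Delta_p(x)|\le C_M\eta^p$ for $|x|\le M\eta$. These facts give the following bounds.
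\begin{enumerate}
\item[(a)] Since $\alpha-1\le2\gamma$, one has $0\le\Delta_{\alpha-1}\lesssim\delta\eps$ everywhere. If $|x|/\eta$ lies in a fixed compact subset of $(0,\infty)$, then $\Delta_{\alpha-1}(x)\ge c\delta\eps$.
\item[(b)] For a large fixed $M$, $\Delta_\gamma(x)$ is at most $C\delta$ for $|x|\le M\eta$, at most $-c\delta$ for $M\eta<|x|\le1$, and at most $0$ for $|x|>1$.
\item[(c)] For $p=\alpha-1+\gamma$, one has $\Delta_p\ge0$. For each fixed $L$, $\Delta_p(x)\ge c_L\delta|x|^{\alpha-1}$ when $\eta\le|x|\le L$.
\end{enumerate}

\emph{Step 1: the scheme spends a positive fraction of time at distance of order $\eta$ from zero.} Let $\eta\le x_0\le r_0$, with $r_0$ a small constant. Define the measure $\mu=\delta\sum_{k<\lfloor n/2\rfloor}\Prob(Y_{t_k}\in\cdot\,)$, whose mass is at least $T/3$. By (a) and (b), respectively,
\[
\mu(|x|>1)\le T(r_0^{\alpha-1}+C\eps),\qquad c\,\mu(M\eta<|x|\le1)\le r_0^\gamma+C\mu(|x|\le M\eta).
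\]
For small $r_0$ and $\delta$, it follows that $\mu(|x|\le M\eta)\ge c_1>0$.

The density of $S_1$ is bounded, so $\E|y+sS_1|^{-1/2}\lesssim s^{-1/2}$ for all $y$. Therefore $w_k=\E|Y_{t_k}/\eta|^{-1/2}$ satisfies
\[
w_{k+1}\lesssim\E\big[((|Y_{t_k}|\wedge1)/\eta)^{-\beta/2}\big]\le1+w_k^\beta,\qquad w_0\le1 .
\]
As $\beta<1$, the $w_k$ are uniformly bounded. Hence $\mu(\eta/M'\le|x|\le M\eta)\ge c_1/2$ for a large fixed $M'$. Summing (a) gives
\begin{equation}\label{eq:leak}
c\eps\le\E|Y_{t_k}|^{\alpha-1}-x_0^{\alpha-1}\le C\eps,\qquad n/2\le k\le n .
\end{equation}
The upper bound holds for every $k\le n$.

\emph{Step 2: the excess is visible to a smooth test function.} Now let $x_0=\eta$, so that $x_0^{\alpha-1}=\delta\eps$. Since $a(x)\le|x|^{\alpha-1}$, estimates \eqref{eq:GM} and \eqref{eq:leak} give $\Prob(|Y_{t_k}|>L)\lesssim\eps L^{-\alpha}$ for $L\ge1$. Thus
\begin{equation}\label{eq:tail}
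\E\big[|Y_{t_k}|^{s};\,|Y_{t_k}|>L\big]\le C(s)\,\eps L^{s-\alpha},\qquad 0<s<\alpha .
\end{equation}
By \eqref{eq:leak} and \eqref{eq:tail}, $\E[|Y_{t_k}|^{\alpha-1};\,\eta\le|Y_{t_k}|\le L]\gtrsim\eps$ for $n/2\le k\le n$ and a large fixed $L$. Summing (c) gives $\E|Y_T|^p\gtrsim\eps$ for $p=\alpha-1+\gamma$. On the other hand,
\[
\E\big[|Y_T|^p;\,|Y_T|\le r_1\big]\le r_1^\gamma\,\E|Y_T|^{\alpha-1}\lesssim r_1^\gamma\eps .
\]
Choose $r_1$ small, and apply \eqref{eq:tail} with $s=p$ and a larger $L$. It follows that $\Prob(|Y_T|>r_1)\gtrsim\eps$.

Let $g$ be smooth, with $0\le g\le1$, $g(x)=0$ for $|x|\le r_1/2$, and $g(x)=1$ for $|x|\ge r_1$. Then
\[
\E[g(Y_T)]\gtrsim\eps,\qquad \E[g(X_T)]\lesssim\E|X_T|^{\alpha-1}=\delta\eps .
\]
The error is at least $c\,\delta^{\chi/\gamma}$. This completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\section{Conclusion}

The worst-case weak order of the Euler scheme has been determined for scalar diffusions and stable-driven equations with Lipschitz drift and H\"older noise coefficient, without nondegeneracy. It is the smallest of three exponents, produced by the drift, by oscillations of the noise coefficient, and by its zeros. The upper bound rests on estimates for the Kolmogorov equation that are uniform in the degeneracy, and on averaging the local error over blocks adapted to the coefficients.

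Three questions remain open. The bounds differ by a logarithm when $2\beta=\alpha$. The proof uses a uniform grid and coefficients independent of time, and it is not known whether the same order holds without these assumptions. The exact order for less regular test functions is also undetermined.

\end{document}
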